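# Short proofs of the uniform growth rates of $U_F^+$ and $G_q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok and Skalski determined the uniform exponential growth rates of the fusion algebras of the free unitary quantum groups $U_F^+$ and of the $q$-deformations $G_q$ of simply connected semisimple compact Lie groups. We give short proofs of both theorems, in full generality. For $U_F^+$, we show that if a generating set omits the fundamental representation, then a single sequence of irreducibles already outgrows the canonical balls. For $G_q$, we replace all explicit tensor product decompositions, including the computer calculations, by a check of faithfulness.

## 1. Statements and previous work

Let $R$ be the fusion algebra of a compact matrix quantum group, $I$ its set of irreducibles, and $d$ the quantum dimension. For $A\subset I$ put $|A|=\sum_{\alpha\in A}d(\alpha)^2$. For a finite set $X=\overline X\subset I$, let $B_X(n)$ be the set of irreducibles contained in a tensor product of at most $n$ elements of $X$. Call $X$ *generating* if these balls exhaust $I$, and set
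$$\omega_X=\lim_{n\to\infty}|B_X(n)|^{1/n},\qquad \omega(R)=\inf_{X\text{ generating}}\omega_X .$$
The limit exists because $\sum_{\gamma\subset\alpha\otimes\beta}d(\gamma)^2\le d(\alpha)^2d(\beta)^2$, which makes $n\mapsto|B_X(n)|$ submultiplicative. We write $[k]=(q^{-k}-q^k)/(q^{-1}-q)$, with $[k]=k$ if $q=1$.

The two main theorems of Krajczok and Skalski [KS] are the following.

**Theorem A** ([KS, Theorem 7.7]). *Let $N\ge2$ and let $F\in GL_N(\mathbb C)$ satisfy $\operatorname{Tr}(F^*F)=\operatorname{Tr}((F^*F)^{-1})=q+q^{-1}$, where $0<q\le1$. Then $\omega(R(U_F^+))=r_q>1$, where $r_q$ is the largest real root of*
$$P_q(t)=t^3-(2q^{-2}+3+2q^2)t^2+2(q^{-2}+1+q^2)t-2 .$$
*The infimum is attained by the set $S$ consisting of the fundamental representation and its conjugate.*

**Theorem B** ([KS, Theorem 6.9 and Remark 6.8]). *Let $0<q<1$ and let $G$ be a simply connected simple compact Lie group. Then $\omega(R(G_q))=q^{-\kappa}$, with $\kappa$ as follows.*

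| type | $A_N$ | $B_N$ | $C_N$ | $D_N$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $\kappa$ | $2N$ | $2N^2$ | $4N$ | $N(N-1)$ | 32 | 54 | 116 | 44 | 20 |

*Here $N\ge1,2,3,4$ in types $A,B,C,D$ respectively. If $G$ is simply connected and semisimple, then $\omega(R(G_q))$ is the maximum of the values for its simple factors.*

### Previous proofs

Banica and Vergnioux [BV, Theorem 4.1] computed $\omega_S$ for $F=1$. The main difficulty in both theorems is the infimum over all generating sets. To my knowledge, the only previous proofs are those in [KS].

For Theorem A, [KS] embeds $B_S(n)$ into $B_X(n)$ by a substitution of words, and proves that the substitution never decreases quantum dimension. This takes five lemmas and a proposition (7.1–7.6), with a case analysis of how subwords merge. The value of $\omega_S$ is then obtained by passing to a free product of quantum groups, and applying a linearisation theorem of [BV] and Pringsheim's theorem.

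For Theorem B, [KS] finds a formula for $\omega_X$ and then exhibits optimal generating sets type by type. This uses explicit fusion rules in the classical types and Sage in the five exceptional types. A separate result on products of fusion algebras gives the semisimple case.

### What is new

* **Theorem A.** The substitution argument is replaced by the fact that an odd cycle cannot be properly 2-coloured. The proof also gives a new gap: *every generating set not containing $S$ satisfies $\omega_X\ge(q+q^{-1})^4\ge2r_q$.*
* **Theorem B.** We reduce it to a minimum over faithful representations of $G$, formula (6) below. The minimum can be read off from the coefficients of the Weyl vector, and the formula covers semisimple groups directly.

No result of [KS] is used. Two steps are streamlined forms of known computations. Step 3 of Section 2 sums the series of [BV, Theorem 4.1] and [KS, Theorem 7.7] directly. Step 1 of Section 3 follows [KS, Proposition 6.5]; see also Pinzari [P, Proposition 4.3]. Irreducibility of the tensor powers of the fundamental representation of $U_F^+$ was used to compute a growth rate in [P, Example 4.4]. We apply the same idea to a rotation of an arbitrary odd word.

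An appendix, not needed for the two theorems, reproves the values that [KS] obtains for $SU_q(2)$ and $SO_q(3)$.

## 2. Proof of Theorem A

Put $\delta=q+q^{-1}\ge2$. The only input is Banica's description of the fusion rules ([B, Théorème 1]; see [NT, Example 1.4.2] for $d$). The irreducibles are the words in two letters $a,\bar a$, where $S=\{a,\bar a\}$ and $d(a)=d(\bar a)=\delta$. Conjugation reverses a word and exchanges the two letters, and
$$x\otimes y=\bigoplus_{x=uc,\ y=\bar cv}uv .$$
Write $\ell(w)$ for the number of letters of $w$. The rule has three immediate consequences.

**(a)** The concatenation $xy$ occurs in $x\otimes y$. Every other summand is shorter by an even number of letters.

**(b)** If the last letter of $x$ is the first letter of $y$, then $x\otimes y=xy$, so $d(xy)=d(x)d(y)$.

**(c)** Cut a nonempty word $w$ between every two equal adjacent letters. If the resulting alternating *blocks* have lengths $k_1,\dots,k_m$, then $d(w)=[k_1+1]\cdots[k_m+1]$.

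Indeed, (b) reduces (c) to a single block. For blocks of length $k$ the fusion rule gives $d_{k+1}=\delta d_k-d_{k-1}$, with $d_0=1$ and $d_1=\delta$. Hence $d_k=[k+1]$.

### Step 1. A crude upper bound for $S$

By (a), $B_S(n)$ consists of the words of length at most $n$. There are $2^k$ words of length $k$, and by (a) each has dimension at most $\delta^k$. Hence
$$\omega_S\le2\delta^2 .$$

### Step 2. The set $S$ is optimal

Let $X$ be generating. If $X\supset S$, then clearly $\omega_X\ge\omega_S$. Otherwise $X$ contains neither letter, since $X=\overline X$. By (a), words of even length generate only words of even length. So $X$ contains a word $x$ of odd length at least $3$.

Write the letters of $x$ around a circle. As their number is odd, two neighbours are equal. Cutting the circle between them gives a factorisation $x=uv$, with $v$ possibly empty, such that **$y=vu$ begins and ends with the same letter**. By (b), $d(y^n)=d(y)^n$.

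Moreover $d(y)\ge\delta^2$. This follows from (c) if $y$ has at least two blocks. If $y$ is a single block, then $d(y)\ge[4]=\delta(\delta^2-2)\ge\delta^2$.

Since $X$ generates, $u$ and $v$ lie in some fixed ball. So by (a) the word $y^n=v\,x^{n-1}u$ lies in $B_X(n+c)$, with $c$ independent of $n$. Therefore $|B_X(n+c)|\ge d(y^n)^2\ge\delta^{4n}$, and
$$\omega_X\ \ge\ \delta^4\ \ge\ 4\delta^2\ \ge\ 2\omega_S .$$
Thus $\omega(R(U_F^+))=\omega_S$, with the gap announced in Section 1.

### Step 3. The value of $\omega_S$

A nonempty word is specified by its first letter and an arbitrary finite sequence of block lengths. Put $f(z)=\sum_{k\ge1}[k+1]^2z^k$. For $0\le z<1$, (c) gives the following identity in $[0,\infty]$:
$$(1-z)\sum_{n\ge0}|B_S(n)|z^n=\sum_w d(w)^2z^{\ell(w)}=1+2\sum_{m\ge1}f(z)^m. \tag{1}$$
For $0\le z<q^2$ we have
$$1+f(z)=\frac{1+z}{(1-z)(1-q^2z)(1-q^{-2}z)} . \tag{2}$$
For $q<1$ this follows by summing three geometric series, as $(q^{-1}-q)^2[k]^2=q^{-2k}-2+q^{2k}$. For $q=1$ it is the usual formula for $\sum_{k\ge0}(k+1)^2z^k$.

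So $f$ increases strictly and continuously from $0$ to $\infty$ on $[0,q^2)$, and $f(z_0)=1$ for exactly one $z_0\in(0,q^2)$. The series (1) converges precisely when $z<z_0$. Hence $\omega_S=1/z_0>q^{-2}\ge1$.

For $t>q^{-2}$, (2) gives
$$1-f(1/t)=\frac{P_q(t)}{(t-1)(t-q^2)(t-q^{-2})},$$
because $P_q(t)=2(t-1)(t-q^2)(t-q^{-2})-t^2(t+1)$. Thus $1/z_0$ is the only root of $P_q$ in $(q^{-2},\infty)$, so it is the largest real root. ∎

**Remark.** For $q<1$ and $k\ge1$ we have $1+q^2\le q^k[k+1]\le(1-q^2)^{-1}$. Inserting this in $f(1/r_q)=1$ gives
$$(1+q^2)^2\le q^2r_q-1\le(1-q^2)^{-2}.$$
These are the bounds of [KS, Proposition 7.9]. In particular $r_q=2q^{-2}+2+O(q^2)$ as $q\to0$.

## 3. Proof of Theorem B

Let $G$ be a simply connected semisimple compact Lie group of rank $r$. Denote by $\alpha_i$ the simple roots, by $\varpi_i$ the fundamental weights, and by $2\rho$ the sum of the positive roots. The short roots of each simple factor have squared length $2$. For a weight $\lambda$ and a finite set $X$ of weights, put
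$$h(\lambda)=\langle\lambda,2\rho\rangle,\qquad h(X)=\max_{\lambda\in X}h(\lambda).$$
The linear form $h$ is positive on positive roots and on fundamental weights. Also $h(\bar\lambda)=h(\lambda)$, since $\bar\lambda=-w_0\lambda$ and $w_0\rho=-\rho$, where $w_0$ is the longest element of the Weyl group.

We use two standard facts about $G_q$. First, its irreducibles are indexed by the dominant weights, with the same fusion rules and conjugation as for $G$ [NT, §2.4]. Second, the quantum Weyl dimension formula holds [ZGB]:
$$d(\lambda)=\prod_{\alpha>0}\frac{[\langle\lambda+\rho,\alpha\rangle]}{[\langle\rho,\alpha\rangle]}
=q^{-h(\lambda)}\prod_{\alpha>0}\frac{1-q^{2\langle\lambda+\rho,\alpha\rangle}}{1-q^{2\langle\rho,\alpha\rangle}} . \tag{3}$$

### Step 1. The growth rate of a given generating set

In the last product of (3), each numerator lies between its denominator and $1$. So there is a constant $C=C(G,q)$ with
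$$q^{-h(\lambda)}\le d(\lambda)\le Cq^{-h(\lambda)} . \tag{4}$$
The product $\lambda_1\otimes\dots\otimes\lambda_k$ contains $\lambda_1+\dots+\lambda_k$, and its other highest weights are obtained from this one by subtracting positive roots. So the maximum of $h$ on $B_X(n)$ is exactly $nh(X)$. Since every $h(\varpi_i)$ is positive, only $O(n^r)$ dominant weights satisfy $h(\lambda)\le nh(X)$. By (4),
$$q^{-2nh(X)}\le|B_X(n)|\le O(n^r)\,q^{-2nh(X)},\qquad\text{so}\qquad\omega_X=q^{-2h(X)}. \tag{5}$$

### Step 2. Generating means faithful

Call a finite set $X$ of dominant weights *faithful* if the representation $V=\bigoplus_{\lambda\in X}V_\lambda$ of the classical group $G$ is faithful. It is a classical fact (see for instance [R]) that a set $X=\overline X$ generates if and only if it is faithful. We recall the proof.

If $X$ generates, then the kernel of $V$ acts trivially in every irreducible, so it is trivial by the Peter–Weyl theorem. Conversely, let $V$ be faithful. The matrix coefficients of its tensor powers span a unital self-adjoint subalgebra of $C(G)$ that separates points. It is dense by the Stone–Weierstrass theorem, so no irreducible character is orthogonal to it. By Schur orthogonality, every irreducible occurs in a tensor power of $V$.

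Adding conjugates to a set does not change $h(X)$. So by (5) we must minimise $h(X)$ over all faithful sets.

Given a faithful set $X$, replace each $\lambda=\sum n_i\varpi_i\in X$ by the weights $\varpi_i$ with $n_i>0$. This does not increase $h(X)$. The new set is still faithful, because $\lambda\subset\bigotimes_i\varpi_i^{\otimes n_i}$. Hence
$$\omega(R(G_q))=q^{-2m(G)},\qquad m(G)=\min\{h(X): X\subset\{\varpi_1,\dots,\varpi_r\}\text{ faithful}\}. \tag{6}$$

If $G=\prod G_j$ with $G_j$ simple, then each fundamental representation of $G$ is a fundamental representation of one factor. A set of them is faithful exactly when, for each $j$, those belonging to $G_j$ form a faithful set for $G_j$. So $m(G)=\max_jm(G_j)$, which is the last assertion of Theorem B.

### Step 3. Reading off $m(G)$ for simple $G$

If $2\rho=\sum c_i\alpha_i$, then $h(\varpi_i)=c_i\langle\alpha_i,\alpha_i\rangle/2$. The $c_i$ are listed in [Bo, Plates I–IX, item (VII)]. They give the second column below.

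| type | $h(\varpi_i)$ | optimal $X$ | $m(G)$ |
|---|---|---|---|
| $A_N$ | $i(N+1-i)$ | $\varpi_1$ | $N$ |
| $B_N$ | $2i(2N-i)$ for $i<N$; $N^2$ for $i=N$ | $\varpi_N$ | $N^2$ |
| $C_N$ | $i(2N+1-i)$ | $\varpi_1$ | $2N$ |
| $D_N$ | $i(2N-1-i)$ for $i\le N-2$; $N(N-1)/2$ for $i=N-1,N$ | $\varpi_{N-1},\varpi_N$ | $N(N-1)/2$ |
| $E_6$ | 16, 22, 30, 42, 30, 16 | $\varpi_1$ | 16 |
| $E_7$ | 34, 49, 66, 96, 75, 52, 27 | $\varpi_7$ | 27 |
| $E_8$ | 92, 136, 182, 270, 220, 168, 114, 58 | $\varpi_8$ | 58 |
| $F_4$ | 32, 60, 42, 22 | $\varpi_4$ | 22 |
| $G_2$ | 10, 18 | $\varpi_1$ | 10 |

It remains to justify the third column.

*Types other than $B$ and $D$.* The listed weight has the smallest value of $h$ among the fundamental weights, so we only need it to be faithful. In types $A$ and $C$ it is the defining representation of the special unitary or compact symplectic group.

In the exceptional types its kernel is a proper closed normal subgroup, hence central. The centre is dual to the quotient $P/Q$ of the weight lattice by the root lattice, and it acts on $V_\lambda$ through the class of $\lambda$. For $E_8$, $F_4$ and $G_2$ the group $P/Q$ is trivial. For $E_6$ it has order $3$ and $\varpi_1\notin Q$. For $E_7$ it has order $2$ and $\varpi_7\notin Q$ [Bo, Plates V–IX, items (VI) and (VIII)]. So in each case the kernel is trivial.

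*Types $B$ and $D$.* Here $G=\operatorname{Spin}(n)$, and the listed set is the spin representation or the pair of half-spin representations. It is faithful, because $\operatorname{Spin}(n)$ lies in the even Clifford algebra, which acts faithfully on spinors. The other fundamental representations are exterior powers of $\mathbb C^n$, so they factor through $SO(n)$ (see [FH, Lectures 19–20] for both facts). Thus every faithful set in (6) contains a listed weight, and the listed weights have the same value of $h$.

In every row $2m(G)=\kappa$, so (6) gives Theorem B. ∎

## Appendix. The invariants of $SU_q(2)$ and $SO_q(3)$

We recall the other invariants of [KS]. Let $\partial_X^{\rm inn}A$ be the set of $\alpha\in A$ such that $\alpha\otimes x$ has a summand outside $A$ for some $x\in X$. Put $\partial_XA=\partial_X^{\rm inn}A\cup\partial_X^{\rm inn}(I\setminus A)$. The Følner constants $\mathrm{Fol}^{\rm inn}$ and $\mathrm{Fol}$ are the infima of $|\partial^{\rm inn}_XA|/|A|$ and $|\partial_XA|/|A|$ over generating $X$ and finite nonempty $A$. With $T_x$ the operator of right multiplication by $\bar x$ on $\ell^2(I)$, the Kazhdan constant is
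$$K=\inf_{X\text{ generating}}\ \inf_{\|\xi\|=1}\ \max_{x\in X}\frac{\|T_x\xi-d(x)\xi\|}{d(x)} .$$

Let $0<q\le1$. Put $s=1$ for $SU_q(2)$ and $s=2$ for $SO_q(3)$, and let $t=q^{2s}$. In both cases $I=\{0,1,2,\dots\}$, all irreducibles are self-conjugate, and $d(n)=[sn+1]$. The largest summand of $m\otimes n$ is $m+n$. For $n\ge1$, the product $n\otimes1$ is $(n-1)\oplus(n+1)$, with an extra summand $n$ when $s=2$.

**Proposition** ([KS, Sections 4–5]). *In both cases*
$$\mathrm{Fol}^{\rm inn}=1-t,\qquad\mathrm{Fol}=t^{-1}-t,\qquad\omega=t^{-1},\qquad K=1-\frac{s+1}{[s+1]} .$$

*Proof.* Since $[k+1]=q^{-1}[k]+q^k$, the ratio $d(n)^2/d(n+1)^2$ is at most $t$ and tends to $t$. By comparison with $\sum_jt^j$, the ratio $d(M)^2/|\{0,\dots,M\}|$ is at least $1-t$ and tends to $1-t$.

Any generating set $X$ contains some $x\ge1$. If $M=\max A$, then $M\in\partial_X^{\rm inn}A$ and $M+x\in\partial_XA\setminus A$. So the two Følner ratios are at least $1-t$ and $(1+t^{-1})(1-t)=t^{-1}-t$. Also the irreducible numbered $nx$ lies in $B_X(n)$, so $\omega_X\ge t^{-1}$. For $X=\{1\}$, the ball $\{0,\dots,M\}$ has inner boundary $\{M\}$ and boundary $\{M,M+1\}$. Letting $M\to\infty$ shows that all three bounds are sharp.

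The matrix of $T_x$ is symmetric with nonnegative entries. It multiplies the positive sequence of classical dimensions $(sn+1)_n$ by $sx+1$. The Schur test gives $\|T_x\|\le sx+1$. So for $x\ge1$ and every unit vector $\xi$,
$$\frac{\|T_x\xi-d(x)\xi\|}{d(x)}\ge1-\frac{sx+1}{[sx+1]}\ge1-\frac{s+1}{[s+1]} .$$
The last inequality holds because $k\mapsto[k]$ is convex on $[0,\infty)$ and vanishes at $0$. The normalised indicator functions $\xi_M$ of $\{0,\dots,M\}$ satisfy $\|T_1\xi_M-(s+1)\xi_M\|\to0$. Hence this bound is also sharp for $X=\{1\}$. ∎
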